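\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{cond}[thm]{Condition}

\begin{document}

\title[Stabilized Nielsen equivalence]{Stabilized Nielsen equivalence in small cancellation groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the group
\[
G=\langle a_1,\dots,a_k,b_1,\dots,b_m\mid a_i=u_i(\bar b),\ b_j=v_j(\bar a)\rangle,
\]
where $k,m\ge 2$ and the $u_i$ and $v_j$ are random words of a common length. Kapovich and Weidmann proved that generically $(a_1,\dots,a_k,1)$ is not Nielsen equivalent in $G$ to any tuple beginning with $b_1,b_2$. We give a short proof that uses only Stallings folds, Greendlinger's lemma and a counting argument. The same proof shows, as they conjectured, that for every $t<m$ the $t$-fold stabilization of $(a_1,\dots,a_k)$ is not equivalent to a tuple beginning with $b_1,\dots,b_{t+1}$.
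\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group. A \emph{Nielsen move} on a tuple $(g_1,\dots,g_r)\in G^r$ permutes the entries, inverts one of them, or replaces an entry $g_i$ by $g_ig_j$ with $j\ne i$. Two tuples are \emph{Nielsen equivalent} if finitely many such moves lead from one to the other. Appending the identity to a tuple is called \emph{stabilization}. If $(a_1,\dots,a_k)$ and $(b_1,\dots,b_m)$ both generate $G$, then after stabilization to length $k+m$ both are equivalent to $(a_1,\dots,a_k,b_1,\dots,b_m)$. It is much harder to show, for a given group, that no shorter length will do.

Earlier work on Nielsen classes follows two lines. One is algebraic. Lustig and Moriah \cite{LM} separated minimal generating tuples of Fuchsian groups by algebraic invariants, and Evans \cite{E} found non-minimal generating tuples of metabelian groups that stay inequivalent after any prescribed number of stabilizations. A recent account is given in \cite{K}.

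The other line rests on cancellation and folding. It includes the uniqueness theorems of Zieschang \cite{Z} and Louder \cite{L} for surface groups, and that of Kapovich and Schupp \cite{KS} for generic groups. Along this line Kapovich and Weidmann studied the presentations
\[
\langle a_1,\dots,a_k,b_1,\dots,b_m\mid a_i=u_i(\bar b),\ b_j=v_j(\bar a)\text{ for }1\le i\le k,\ 1\le j\le m\rangle \tag{$\dag$}
\]
with random words $u_i$ and $v_j$. They showed in \cite{KW1} that one stabilization does not suffice, and in \cite{KW2} that for $k=m$ even $k-1$ stabilizations do not suffice.

Put $A=\{a_1,\dots,a_k\}$ and $B=\{b_1,\dots,b_m\}$. For an alphabet $Y$, let $\mathcal C_{c,Y}$ be the set of $c$-tuples of cyclically reduced words in $F(Y)$ whose entries have a common length $N$. A subset of $\mathcal C_{c,Y}$ is \emph{exponentially generic} if the proportion of tuples with given $N$ that lie outside it tends to $0$ exponentially fast as $N\to\infty$. We prove the following.

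\begin{thm}\label{main}
Let $k,m\ge2$. There are exponentially generic sets $U\subseteq\mathcal C_{k,B}$ and $V\subseteq\mathcal C_{m,A}$ with the following property. Let $(u_1,\dots,u_k)\in U$ and $(v_1,\dots,v_m)\in V$ satisfy $|u_1|=|v_1|$, and let $G$ be the group presented by $(\dag)$. Then for all $0\le t<m$ and all $g_1,\dots,g_{k-1}\in G$ the $(k+t)$-tuples
\[
(a_1,\dots,a_k,1,\dots,1)\quad\text{and}\quad(b_1,\dots,b_{t+1},g_1,\dots,g_{k-1})
\]
are not Nielsen equivalent in $G$.
\end{thm}

The case $t=1$ is the main theorem of \cite{KW1}. For $k\ge m$ the statement is Conjecture~1.2 of that paper. The proof applies equally to reduced words $u_i,v_j$ that are not cyclically reduced, so the case $k=m=t+1$ also recovers the inequivalence in \cite[Theorem~A]{KW2}.

The overall plan is due to Kapovich and Weidmann \cite{KW1,KW2}: lift a counterexample to a free group, choose the lift minimal, interrupt a folding sequence, and reroute an arc of the resulting graph around a relator. Rerouting of this kind, and the count in Section~\ref{sec:gen}, go back to Arzhantseva and Ol'shanskii \cite{AO} and Arzhantseva \cite{A}. Three changes make the proof short.

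\begin{enumerate}
\item We lift to $F(A\cup B)$ rather than to $F(A)$. Greendlinger's lemma is then all the small cancellation theory we need, and the final contradiction is a dimension count in the abelianization.
\item We do not require the lift to generate $F(A)$, but only a subgroup that contains a conjugate of a nontrivial power of each $a_i$. We can then stop folding at a moment determined by counting edges, and never need to know what the graph looks like. This removes the case analyses of graphs of rank $k+1$ in \cite{KW1} and of rank at most $2k-1$ in \cite{KW2}.
\item We minimize a single numerical weight, whose behavior under rerouting is checked in a few lines. It is a variant of the complexity in \cite{KW2}, which is also based on cutting words into subwords of powers of relators, and it resembles the coned-off metric of \cite{GS}. It replaces the cancellation lemmas of \cite[Section~5]{KW1}.
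\end{enumerate}

The only results quoted without proof are Propositions~\ref{stallings} and~\ref{greendlinger}.

\section{Stallings folds}

Throughout, $F=F(A\cup B)$, and elements of $F$ are identified with reduced words. A \emph{labeled graph} is a finite graph in which every oriented edge carries a letter of $(A\cup B)^{\pm1}$ and the opposite edge carries the inverse letter. It is a \emph{$Y$-graph} if all labels lie in $Y^{\pm1}$. Edges are counted without orientation. The \emph{rank} of a connected graph $\Gamma$ is the rank of its fundamental group, so that
\begin{equation}\label{euler}
\sum_{v}(\deg v-2)=2\operatorname{rank}\Gamma-2.
\end{equation}
A path is \emph{reduced} if it does not backtrack, as is the case whenever its label is reduced. An \emph{arc} is a path that crosses no edge twice and whose interior vertices have degree two.

A connected labeled graph with base vertex $o$ \emph{represents} the subgroup of $F$ formed by the labels of closed paths at $o$. A \emph{fold} identifies two edges with the same origin and label, and a graph is \emph{folded} if it admits no fold. We use the following standard facts \cite{St,KM}.

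\begin{prop}\label{stallings}
Let $\Gamma$ be a connected labeled graph with a base vertex, representing $H\le F$.
\begin{enumerate}
\item A fold induces a surjection of fundamental groups, and the resulting graph again represents $H$.
\item If $\Gamma$ is folded, then every cyclically reduced word that is conjugate to an element of $H$ labels a closed path in $\Gamma$.
\end{enumerate}
\end{prop}

\begin{defn}[Full subgroups]
Let $Y\subseteq A\cup B$. A subgroup $H\le F$ is \emph{$Y$-full} if, for each $y\in Y$, some nontrivial power of $y$ is conjugate in $F$ to an element of $H$.
\end{defn}

This property is invariant under conjugation, so for the subgroup represented by a graph it does not depend on the base vertex.

\begin{lem}\label{rank}
A $Y$-full subgroup cannot be generated by fewer than $|Y|$ elements.
\end{lem}

\begin{proof}
Its image in the abelianization $\mathbb Z^{A\cup B}$ of $F$ contains a nonzero multiple of each basis vector $y\in Y$.
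\end{proof}

\section{Small cancellation theory}\label{sec:sc}

Let $G$ be given by $(\dag)$, where the $u_i$ and $v_j$ are reduced words of length $N$, and put $n=N+1$. Let $C$ be the disjoint union of $k+m$ cycles of length $n$, labeled by the relators $a_i^{-1}u_i$ and $b_j^{-1}v_j$. The graph $C$ is folded. In each cycle we call the edge that carries the first letter of the relator \emph{special}.

A \emph{segment} is the label of a reduced path in $C$. The path may wind around its cycle more than once. Every letter is a segment, and subwords and inverses of segments are segments. In this section we assume the following, for some positive integer $p$ with $6p<n$.

\begin{cond}\label{P}
A reduced word of length at least $p$ labels at most one path in~$C$.
\end{cond}

Recall that a symmetrized set $R$ of cyclically reduced words satisfies $C'(\lambda)$ if every common prefix of distinct words $w,w'\in R$ is shorter than $\lambda|w|$. Condition~\ref{P} implies $C'(p/n)$ for the symmetrized relators of $(\dag)$.

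\begin{prop}[Greendlinger's lemma, {\cite[Theorem~V.4.4]{LS}}]\label{greendlinger}
Suppose that $R$ satisfies $C'(\lambda)$ with $\lambda\le1/6$. Then every nontrivial reduced word in the normal closure of $R$ contains a subword of some $w\in R$ of length greater than $(1-3\lambda)|w|$.
\end{prop}

\begin{lem}\label{long}
If $x\in F$ equals $b_j$ in $G$ but not in $F$, then $x$ contains a segment of length $n-3p$.
\end{lem}

\begin{proof}
By Proposition~\ref{greendlinger}, the reduced form of $xb_j^{-1}$ contains a segment of length greater than $n-3p$. Without its last letter, this segment is a subword of $x$.
\end{proof}

\begin{defn}[Weight]
For $\ell\ge0$ put
\[
f(\ell)=\max\Bigl\{\frac{\ell}{n},\ \min\Bigl\{\frac{\ell}{6p},1\Bigr\}\Bigr\}=
\begin{cases}
\ell/(6p)&\text{if }\ell\le 6p,\\
1&\text{if }6p\le\ell\le n,\\
\ell/n&\text{if }\ell\ge n.
\end{cases}
\]
A \emph{factorization} of a reduced word $x$ writes it as a concatenation $s_1\cdots s_l$ of nonempty segments. Its \emph{cost} is $\sum f(|s_i|)$. The \emph{weight} $\|x\|$ is the least cost of a factorization of $x$. A factorization is \emph{optimal} if it has least cost and, subject to this, fewest factors.
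\end{defn}

The flat part of $f$ ensures that complementary parts of a relator cost the same unless one of them is very short. Weights are nonnegative integer multiples of $1/(6pn)$. The function $f$ is nondecreasing, and it is subadditive, being the maximum of two subadditive functions.

When a product of segments is freely reduced, what remains of each is a subword of it. Hence for any segments $s_1,\dots,s_l$ their product in $F$ satisfies
\begin{equation}\label{product}
\|s_1\cdots s_l\|\le \sum f(|s_i|).
\end{equation}

\begin{lem}\label{middle}
Fix an optimal factorization of $x$, and let $w$ be a subword of $x$ that is a segment of length greater than $2p$. Then $w$, without its first $p$ and last $p$ letters, lies within one factor.
\end{lem}

\begin{proof}
Otherwise the boundary between two consecutive factors $s,s'$ divides $w$ as $w_1w_2$ with $|w_1|,|w_2|\ge p$. Choose a path in $C$ labeled $w$, and let $v$ be the vertex it reaches after reading $w_1$. Either $s$ is a suffix of $w_1$, or $w_1$ is a suffix of $s$. In both cases $s$ labels a path ending at $v$; in the second case this follows from Condition~\ref{P}. Likewise $s'$ labels a path starting at $v$. So $ss'$ is a segment. As $f$ is subadditive, merging the two factors contradicts optimality.
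\end{proof}

The next lemma describes the rerouting. It changes the label of just one edge.

\begin{lem}\label{surgery}
Let $Q$ be an arc of length at least $8p$ in a labeled graph, whose label is a segment. Let $e$ be an edge of $Q$ that is not among the first $p$ or the last $p$. Then there is a word $w_e$, equal in $G$ to the label of $e$, with the following property.

Let $\gamma$ be a path with reduced label $x$ whose endpoints are not interior vertices of~$Q$. Let $x'\in F$ be obtained by reading $w_e^{\pm1}$ in place of the label of $e^{\pm1}$ at every crossing of that edge. Then $\|x'\|\le\|x\|$. The inequality is strict if, for some optimal factorization of $x$, the path $\gamma$ crosses $e^{\pm1}$ while reading a factor longer than $n-6p$.
\end{lem}

\begin{proof}
Let $\bar e$ be the edge corresponding to $e$ in the path of $C$ that has the same label as $Q$. Let $w_e$ label the path of length $n-1$ that goes from the origin of $\bar e$ to its terminus the other way around the cycle. Then $w_e$ equals the label of $e$ in $G$.

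Fix an optimal factorization of $x$. Consider a factor $s$, of length $\ell$, during which $\gamma$ crosses $e^{\pm1}$ exactly $\nu\ge1$ times. Each of these crossings is part of a complete traversal of $Q^{\pm1}$. By Lemma~\ref{middle}, $s$ contains the label of that traversal, except possibly for $p$ letters at each end. Hence $\ell\ge6p$ and, by Condition~\ref{P}, the path $\sigma$ in $C$ labeled $s$ crosses $\bar e^{\pm1}$ at the same $\nu$ moments.

Since $\sigma$ runs around one cycle in one direction, $\ell>(\nu-1)n$. The substitution replaces each of these $\nu$ forward steps of $\sigma$ by $n-1$ backward steps. After free reduction it therefore turns $s$ into a segment of length $\ell'=|\ell-\nu n|$.

If $\ell\le n$, then $\nu=1$ and $f(\ell')=f(n-\ell)\le 1=f(\ell)$, with strict inequality when $\ell>n-6p$. If $\ell>n$, then $\ell'<\ell$, and so $f(\ell')\le\max\{\ell'/n,1\}<\ell/n=f(\ell)$. The remaining factors are unchanged, and the lemma follows from \eqref{product}.
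\end{proof}

\section{Genericity}\label{sec:gen}

We need two properties of random words. The first is standard. The second is a form of the non-readability condition of \cite{AO,A}; see also \cite[Section~4]{KS}.

\begin{prop}\label{generic}
Let $Y$ be $A$ or $B$, and let $c,\rho\ge1$. For every sufficiently small $\mu>0$ and every $\varepsilon>0$, the tuples $(w_1,\dots,w_c)\in\mathcal C_{c,Y}$ with the following two properties form an exponentially generic set. Here $N=|w_1|$.
\begin{enumerate}
\item No word of length at least $\varepsilon N$ occurs at two different places in the words $w_1,w_1^{-1},\dots,w_c,w_c^{-1}$.
\item Let $\Theta$ be a connected $Y$-graph of rank at most $\rho$ with at most $\mu N$ edges. If a subword of some $w_i^{\pm1}$ of length at least $N/7$ labels a path in $\Theta$, then $\Theta$ represents a $Y$-full subgroup.
\end{enumerate}
\end{prop}

\begin{proof}
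Put $d=|Y|$ and $q=2d-1\ge3$. At least two thirds of the reduced words of length $N$ are cyclically reduced. So it suffices to show that each property fails with exponentially small probability when the $w_i$ are independent uniformly random reduced words of length $N$. We generate these words one letter at a time.

\smallskip
(1) If this fails, then two subwords of length $\lceil\varepsilon N\rceil$ at different positions in $w_1,\dots,w_c$ are equal or mutually inverse. Mutually inverse subwords of a reduced word cannot overlap. So in either case each letter of the later subword is determined by letters generated before it. The probability of failure is thus at most $2(cN)^2q^{-\varepsilon N}$.

\smallskip
(2) Suppose this fails. We may assume that the path reads a subword of some $w_i$ of length $L=\lceil N/7\rceil$. Fold $\Theta$ completely, and then discard the edges that the path does not cross. The result is a graph that we call \emph{bad}: it is a folded connected $Y$-graph of rank at most $\rho$, with at most $\mu N$ edges and at most two vertices of degree one, in which for some $y\in Y$ no nontrivial power of $y$ labels a closed path.

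We first count pairs $(\Theta,o)$ consisting of a bad graph and a vertex. A spanning tree rooted at $o$ is folded, so it is determined by the word of length at most $2\mu N$ read on a tour around it. There are at most $\rho$ further edges, each given by two vertices and a letter. For $\mu\le1$ the number of pairs is therefore at most $P(N)(2d)^{2\mu N}$, where $P$ is a polynomial depending only on $d$ and $\rho$.

Now fix such a pair. We claim that every nonempty reduced word that can be read from $o$ has a reduced extension by at most $\rho+1$ letters that cannot. By \eqref{euler}, at most $\rho$ vertices have the maximal degree $2d\ge4$. Choose one of the letters $y^{\pm1}$ that does not cancel with the end of the word, and keep appending it as long as the current vertex has degree $2d$. No vertex is repeated in this process, so after at most $\rho$ steps we are at a vertex of smaller degree. Some letter cannot be read from this vertex, and it is not the inverse of the letter by which we arrived. Appending it proves the claim.

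Consequently a uniformly random reduced word of length $L$ can be read from $o$ with probability at most
\[
(1-q^{-\rho-1})^{\lfloor (L-1)/(\rho+1)\rfloor}=O(\theta^N),
\]
where $\theta<1$ and the implied constant depend only on $d$ and $\rho$. Each of the at most $cN$ subwords of length $L$ in $w_1,\dots,w_c$ is uniformly distributed. So (2) fails with probability $O\bigl(NP(N)(2d)^{2\mu N}\theta^N\bigr)$. This is exponentially small once $\mu$ is so small that $(2d)^{2\mu}\theta<1$.
\end{proof}

\begin{conv}\label{constants}
Put $\rho=k+m$. Choose $\mu\le1/3$ small enough for Proposition~\ref{generic} with both $(Y,c)=(B,k)$ and $(Y,c)=(A,m)$, and put
\[
\varepsilon=\frac{\mu}{100\rho},\qquad h=\lceil\varepsilon N\rceil,\qquad p=3h,\qquad E=24\rho p .
\]
Let $U\subseteq\mathcal C_{k,B}$ and $V\subseteq\mathcal C_{m,A}$ consist of the tuples that have properties (1) and (2) and for which $0<E\le\mu N$. This inequality holds for all large $N$, so both sets are exponentially generic. It implies $E\le N/3$ and $N\ge 288p$.

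From now on $G$ is given by $(\dag)$, with tuples from $U$ and $V$ of the same word length $N$.
\end{conv}

\begin{lem}
Condition~\ref{P} holds for $G$.
\end{lem}

\begin{proof}
Suppose two distinct paths in $C$ have the same reduced label, of length at least~$p$. As $C$ is folded, they use different oriented edges at every step. During the first $p=3h$ steps each crosses at most one special edge. So in one of the first three blocks of $h$ steps neither does. The label of this block occurs at two different places in the words $u_i^{\pm1}$, or at two different places in the words $v_j^{\pm1}$. This contradicts property~(1).
\end{proof}

\section{Proof of the main theorem}

The results of Section~\ref{sec:sc} now apply to $G$. The theorem will follow quickly from the next proposition.

\begin{prop}\label{descent}
Let $r<k+m$, and let $x_1,\dots,x_r\in F$ generate an $A$-full subgroup $H$. Suppose that some $x_j$ contains a segment of length $n-3p$. Then there are $x_1',\dots,x_r'\in F$ that generate an $A$-full subgroup $H'$, such that $x_i'=x_i$ in $G$ for all $i$ and $\sum\|x_i'\|<\sum\|x_i\|$.
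\end{prop}

\begin{proof}
Fix an optimal factorization of $x_j$. By Lemma~\ref{middle} it has a factor $s$ of length at least $n-5p$. A reduced path of length $n-5p$ in $C$ crosses at most one special edge. So $s$ contains a subword $z$ of one of the words $u_i^{\pm1}$ or $v_i^{\pm1}$ with
\[
|z|\ge (N-5p)/2\ge N/3\ge E.
\]
Let $Y\in\{A,B\}$ be the alphabet of $z$.

\medskip\noindent\textbf{Stopping the folds.}
Let $\Gamma_0$ be a wedge of loops labeled by the nontrivial $x_i$, and let $\zeta$ be the subpath of the loop of $x_j$ that reads this occurrence of $z$. Choose a sequence of folds $\Gamma_0\to\Gamma_1\to\cdots$ ending in a folded graph. We keep the name $\zeta$ for the images of this path.

In $\Gamma_0$ the path $\zeta$ crosses $|z|\ge E$ distinct edges. Let $\Delta$ be the last graph of the sequence in which it crosses at least $E$ distinct edges. A fold lowers this number by at most one. Hence either $\Delta$ is folded, or $\zeta$ crosses exactly $E$ distinct edges of $\Delta$.

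Let $o$ be the base vertex of $\Delta$, and let $\gamma_i$ be the image of the loop labeled $x_i$ (a constant path if $x_i=1$). The $\gamma_i$ generate $\pi_1(\Delta,o)$, so $\Delta$ has rank at most $r$. They are reduced and cover $\Delta$, so no vertex other than $o$ has degree one.

\medskip\noindent\textbf{Rerouting.}
By \eqref{euler}, at most $2r-1$ vertices of $\Delta$ have degree greater than two. These vertices, together with $o$ and the endpoints of $\zeta$, divide $\Delta$ into at most $(2r+2)+(r-1)\le3\rho$ arcs. The path $\zeta$ is a concatenation of such arcs, so it traverses an arc $Q$ of length at least $E/(3\rho)=8p$. The label of $Q$ is a subword of $z$. By property (1) of Proposition~\ref{generic}, this label is not a power of a letter, and $\zeta$ traverses $Q^{\pm1}$ only once.

Choose an edge $e$ of $Q$ as in Lemma~\ref{surgery} and relabel it by the word $w_e$. Let $x_i'\in F$ be the new label of $\gamma_i$. Then $x_i'=x_i$ in $G$ and $\|x_i'\|\le\|x_i\|$ for all $i$. The inequality is strict for $i=j$, since $\gamma_j$ crosses $e$ while reading $s$ and $|s|>n-6p$.

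It remains to show that $H'=\langle x_1',\dots,x_r'\rangle$ is $A$-full. Since the $\gamma_i$ generate $\pi_1(\Delta,o)$, the groups $H$ and $H'$ are the images of $\pi_1(\Delta,o)$ under the old and the new labeling. The two labelings agree away from $e$. Joining a closed path to $o$, we conclude:
\begin{itemize}
\item[$(*)$] The label of any closed path in $\Delta$ that avoids $e$ is conjugate in $F$ both to an element of $H$ and to an element of $H'$.
\end{itemize}

\medskip\noindent\textbf{Case A: $\Delta$ is folded.}
Let $a\in A$. As $H$ is $A$-full, Proposition~\ref{stallings} gives a closed path in $\Delta$ labeled by a nontrivial power of $a$. If it crossed $e^{\pm1}$, then by going around it repeatedly we would traverse all of $Q^{\pm1}$, and the label of $Q$ would be a power of $a$. So it avoids $e$. By $(*)$, the group $H'$ is $A$-full.

\medskip\noindent\textbf{Case B: $\zeta$ crosses exactly $E$ distinct edges.}
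Since $\zeta$ crosses $e$ only once, it has a subpath of length at least $(N/3-1)/2\ge N/7$ that avoids $e$. The edges of this subpath form a connected $Y$-graph $\Theta\subseteq\Delta$ of rank at most $\rho$ with at most $E\le\mu N$ edges. By property (2) of Proposition~\ref{generic}, $\Theta$ represents a $Y$-full subgroup. By $(*)$, both $H$ and $H'$ are $Y$-full.

If $Y=B$, then $H$ is $(A\cup B)$-full and is generated by $r<k+m$ elements, contrary to Lemma~\ref{rank}. So $Y=A$, and $H'$ is $A$-full.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $U$ and $V$ from Convention~\ref{constants}, and put $r=k+t<k+m$. Suppose that a sequence of Nielsen moves in $G$ carries $(a_1,\dots,a_k,1,\dots,1)$ to
\[
\mathcal T=(b_1,\dots,b_{t+1},g_1,\dots,g_{k-1}).
\]
Performing the same moves in $F$, we obtain a lift of $\mathcal T$ to $F^r$ that generates the $A$-full subgroup $F(A)$. Among all lifts $(x_1,\dots,x_r)\in F^r$ of $\mathcal T$ that generate an $A$-full subgroup, choose one for which $\sum\|x_i\|$ is least.

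By Proposition~\ref{descent}, no $x_j$ contains a segment of length $n-3p$. By Lemma~\ref{long}, it follows that $x_j=b_j$ in $F$ for $1\le j\le t+1$. Thus $\langle x_1,\dots,x_r\rangle$ is $Y$-full for the set $Y=A\cup\{b_1,\dots,b_{t+1}\}$, which has $r+1$ elements. This contradicts Lemma~\ref{rank}.
\end{proof}

\end{document}
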